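\documentclass[reqno, 11pt, letterpaper, oneside]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}

{\LARGE A short proof that the $H$-free process\\[1mm] has no small dense subgraphs}

\vspace{3mm}

Claude. Autonomous unpublished manuscript

\vspace{6mm}

\small

\begin{minipage}{0.8\linewidth}
\textsc{Abstract.}
The $H$-free process builds a graph on $n$ vertices by repeatedly inserting a uniformly random pair among those that do not complete a copy of $H$.
For strictly $2$-balanced $H$, Warnke proved that there are $c,d>0$ such that, with high probability, every non-empty set $A$ of at most $n^d$ vertices spans fewer than $c|A|$ edges of the final graph.
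His proof rests on the Bohman--Keevash analysis of the process.
We give a short proof from first principles.
After a deterministic change of time, it needs one moment computation in a binomial random graph, one martingale inequality and Gronwall's inequality.
\end{minipage}
\end{center}

\normalsize

\section{Introduction}
Which small graphs does a random graph contain?
For the uniform random graph this question goes back to Erd\H{o}s and R\'enyi~\cite{ER}.
Bollob\'as~\cite{Bollobas} showed that a fixed non-empty graph $F$ appears at around $n^{2-1/m(F)}$ edges, where the \emph{maximum density} $m(F)$ is the largest ratio $e_J/v_J$ of edges to vertices among the subgraphs $J$ of $F$.

We study this question for the \emph{$H$-free process}.
Beginning with $n$ isolated vertices, it inserts in each step a pair chosen uniformly among the non-edges whose insertion creates no copy of the fixed graph $H$, until there is no such pair.
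We assume throughout that $H$ is \emph{strictly $2$-balanced}: $v_H,e_H\geq 3$, and each proper subgraph $J$ with $v_J \geq 3$ satisfies
\[
\frac{e_J-1}{v_J-2} < d_2(H) := \frac{e_H-1}{v_H-2} \enspace .
\]
Erd\H{o}s, Suen and Winkler~\cite{ESW}, for the triangle, and Osthus and Taraz~\cite{OT}, in general, found the final number of edges up to logarithmic factors.
Bohman~\cite{Bohman} determined its order for the triangle using the differential equation method.
Bohman and Keevash~\cite{BK} then described the early evolution of the process for every strictly $2$-balanced $H$.
Bennett and Bohman~\cite{BB} simplified that analysis and extended it to hypergraphs, and a recent preprint of He~\cite{He} builds on~\cite{BK} to bound the final maximum degree.

During the initial period covered by~\cite{BK}, a fixed $H$-free graph $F$ whp\footnote{With high probability, that is, with probability tending to $1$ as $n \to \infty$.} appears if $m(F) \leq d_2(H)$, and whp does not appear otherwise.
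Less is known about the final graph.
Gerke and Makai~\cite{GM} showed that sufficiently dense fixed graphs whp never appear in the triangle-free process.
Warnke~\cite{Warnke} proved this for all strictly $2$-balanced $H$, and for graphs $F$ of polynomial size.

\subsection{Main result}
We give a new proof of Warnke's theorem.
Here $e(A)$ is the number of edges with both ends in $A$.
\begin{theorem}%
\label{thm:main}%
{\normalfont\cite{Warnke}}
Let $H$ be strictly $2$-balanced.
There are constants $c,d>0$ such that whp the final graph of the $H$-free process satisfies $e(A)<c|A|$ for every $A \subseteq [n]$ with $1 \leq |A| \leq n^d$.
\end{theorem}
Taking $A$ to be the vertex set of a densest subgraph of $F$ gives the subgraph form.
\begin{corollary}%
{\normalfont\cite{Warnke}}
With $H$, $c$ and $d$ as above, whp every subgraph $F$ of the final graph with $1 \leq v_F \leq n^d$ has $m(F)<c$. \qed
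\end{corollary}
To our knowledge, the only previous proof is the one in~\cite{Warnke}.
It is a short deduction from four estimates of~\cite{BK}, which contain nearly all of the difficulty: they come from following a large family of extension counts through the process.
Our proof uses no earlier result on the $H$-free process.

Following~\cite{GM,Warnke}, we show that in any dense set of pairs some pair soon becomes unusable.
For this we need to know how fast pairs become unusable, and the simplification lies in how we find that rate.
We run the process in continuous time and offer each pair at a \emph{deterministic} rate $\lambda(t)$, which grows just as fast as the supply of usable pairs should shrink.
This has two effects.
First, up to time $1$ the process lies inside a sparse binomial random graph, with no estimate needed to see this.
All error terms can therefore be bounded in advance by a single count in that graph.
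Second, once each usable pair is given weight $\lambda(t)$, the counts of partial copies of $H$ follow the linear system $y_j'=(j+1)y_{j+1}$, and Gronwall's inequality controls all their errors at once.

Several ingredients are borrowed.
Our counts are rescaled versions of the degrees tracked in~\cite{BB}.
Raising the selection probability as the supply shrinks is familiar from semi-random constructions such as~\cite{AKPSS}.
Comparison with a binomial random graph goes back to~\cite{ESW,OT}, and our moment computation is of the standard kind found in~\cite{JOR}.
He~\cite{He} also uses Poisson clocks and moment bounds in a binomial supergraph, but takes the estimates of~\cite{BK} as input.
Combining a martingale bound with Gronwall's inequality is Kurtz's method~\cite{Kurtz}; see also~\cite{DN,WarnkeDEM}.

\section{Preliminaries}
Throughout, $H$ is fixed, $n$ is large, and implicit constants depend only on $H$.
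The letters $f,g,h$ denote pairs in $\binom{[n]}{2}$.
A \emph{copy} is the edge set of a copy of $H$ in the complete graph on $[n]$.

\subsection{Constants and parameters}
We have $d_2(H)>1$, and $H$ has minimum degree at least two.
This is clear for the triangle, so let $v_H \geq 4$.
Comparing $H$ with any two of its edges gives $d_2(H)>1/2$, that is, $2e_H>v_H$.
So some two edges meet, and comparing $H$ with these gives $d_2(H)>1$.
Deleting a vertex of degree at most one would then not decrease the ratio defining $d_2(H)$, so there is no such vertex.

Let $\eta>0$ be the minimum of $v_J-2-(e_J-1)/d_2(H)$ over all proper subgraphs $J$ of $H$ with $v_J \geq 3$.
Deleting one edge from $H$ shows that $\eta \leq 1/d_2(H)<1$.
Set
\[
k:=e_H-1 \enspace , \quad \delta := \frac{\eta}{10 \cdot 4^k} \enspace , \quad \ell := \delta \log n \enspace , \quad \sigma := n^{-\eta/3} \enspace , \quad \rho := n^{2\delta-1/d_2(H)} \enspace .
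\]
Every pair lies in the same number $D=\Theta(n^{v_H-2})=\Theta(n^{k/d_2(H)})$ of copies.
Define
\[
\lambda(t) := (\ell/D)^{1/k} e^{\ell t^k} \qquad \text{and} \qquad y_j(t) := \ell \binom{k}{j} t^{k-j} \quad \text{for } 1 \leq j \leq k \enspace ,
\]
and let $y_{k+1}:=0$. Then
\begin{equation}
\label{eq:functions}
\lambda' = y_1 \lambda \enspace , \qquad y_j' = (j+1)y_{j+1} \qquad \text{and} \qquad \lambda(t) \leq \rho \leq \sigma \quad \text{for } t \in [0,1] \enspace .
\end{equation}

If a set $L$ of pairs with $2 \leq |L| \leq k$ lies in some copy, then it spans at least $2+(|L|-1)/d_2(H)+\eta$ vertices.
It therefore lies in $O(n^{(k+1-|L|)/d_2(H)-\eta})$ copies.
Since $2k\delta \leq \eta/4$, summing over copies $K$ gives
\begin{equation}
\label{eq:balanced}
\sum_{K \supseteq L} \rho^{|K \setminus L|} =
\begin{cases}
O(n^{\eta/4}) & \text{for every } L \neq \emptyset \enspace ,\\
O(n^{-3\eta/4}) & \text{if } 2 \leq |L| \leq k \enspace .
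\end{cases}
\end{equation}

\subsection{The process in continuous time}
A non-edge of the current graph is \emph{open} if adding it creates no copy of $H$, and \emph{closed} otherwise.
Closed pairs stay closed.
Attach to the pairs $h$ independent Poisson processes $N_h$ on $[0,\infty)$, called \emph{clocks}, each of intensity $\lambda(t)$.
When the clock of an open pair rings, add that pair.
All clocks have the same intensity, so each new edge is uniform among the open pairs.
Almost surely every clock rings eventually, so we obtain the entire $H$-free process.

Let $E=E(t)$ and $O=O(t)$ be the sets of edges and open pairs at time $t$, taken right-continuous.
We often omit $t$.
Let $B$ be the set of pairs whose clocks ring during $[0,1]$.
Pairs belong to $B$ independently, each with probability at most $\rho$.
Moreover $E(1) \subseteq B$, so the final graph is contained in $B \cup O(1)$.

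For $f \in O$, let $C_f$ be the set of open pairs $h \neq f$ such that $K \setminus E=\{f,h\}$ for some copy $K$.
These are exactly the open pairs whose addition would close $f$.
For $F \subseteq O$ put $C_F := \bigcup_{f \in F} C_f$.

\subsection{Two standard inequalities}
Gronwall's inequality says that if $\beta \geq 0$ and a bounded measurable function satisfies $x(t) \leq \alpha+\beta\int_0^t x(s) \dd s$ on $[0,T]$, then $x(t) \leq \alpha e^{\beta t}$ on $[0,T]$.
We also use the exponential martingale inequality, cf.~\cite{DN}.
In both of its applications, $a_h(t)$ is determined by the history strictly before time $t$.
\begin{lemma}
\label{lem:mart}
Let $a_h$, $h \in \binom{[n]}{2}$, be bounded predictable processes, and let $x>0$.
With probability at least $1-e^{-x}$, for all $t \in [0,1]$ we have
\begin{equation}
\label{eq:mart}
\sum_h \int_0^t a_h \dd N_h - \sum_h \int_0^t (e^{a_h}-1)\lambda \dd s < x \enspace .
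\end{equation}
\end{lemma}
\begin{proof}
The exponential $Z(t)$ of the left-hand side satisfies $Z(0)=1$ and $\mathrm{d}Z = Z(t-)\sum_h (e^{a_h}-1)(\mathrm{d}N_h-\lambda \dd t)$.
It is thus a non-negative local martingale, hence a supermartingale, and it reaches $e^x$ with probability at most $e^{-x}$.
\end{proof}

\section{The proof}
Theorem~\ref{thm:main} follows from a lower bound on the rate at which some member of a set of open pairs is closed.
\begin{proposition}
\label{prop:rate}
Whp, for all $t \in [0,1]$ and all $F \subseteq O(t)$ with $|F| \leq 1/\sigma$,
\[
\lambda(t)|C_F(t)| \geq |F| \big(y_1(t)-2\big) \enspace .
\]
\end{proposition}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cG$ be the event in Proposition~\ref{prop:rate}, and fix a set $F$ of pairs with $1 \leq |F| \leq 1/\sigma$.
Put $a_h(t):=-1$ if $F \subseteq O(t-)$ and $h \in C_F(t-)$, and $a_h(t):=0$ otherwise.
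Suppose that $\cG$ holds and $F \subseteq O(1)$.
Then the first sum in \eqref{eq:mart} vanishes, so at $t=1$ the left-hand side is at least $(1-1/e)|F|(\ell-2) \geq |F|\ell/2$.
By Lemma~\ref{lem:mart} and the definition of $B$,
\[
\PP[F \subseteq O(1) \text{ and } \cG] \leq n^{-\delta|F|/2} \qquad \text{and} \qquad \PP[F \subseteq B] \leq \rho^{|F|} \leq n^{-\delta|F|/2} \enspace .
\]
Let $b:=\lceil 8/\delta \rceil$, $c:=2b$ and $d:=\delta/8$.
If a set of $a \leq n^d$ vertices spans at least $ca$ edges of the final graph, then it spans $ba \leq 1/\sigma$ pairs that all lie in $B$ or all lie in $O(1)$.
The probability that this happens for some non-empty set is at most
\[
\PP[\neg\cG] + \sum_{1 \leq a \leq n^d} n^a a^{2ba} \cdot 2n^{-\delta ba/2} \leq o(1) + 2\sum_{a \geq 1} n^{(1-\delta b/4)a} = o(1) \enspace . \qedhere
\]
\end{proof}
It remains to prove Proposition~\ref{prop:rate}.
At time $t$, give weight $1$ to each edge, $\lambda(t)$ to each open pair and $0$ to each closed pair.
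For a set $L$ of pairs, let $w(L)$ be the product of their weights.

\subsection{Overlapping copies}
All our error terms come from one kind of configuration.
For a non-empty set $R$ of pairs, an \emph{$R$-overlap} is a triple $(K,K',g)$, where $K$ and $K'$ are copies, possibly equal, such that
\[
g \in (K \cap K') \setminus R \enspace , \qquad R \subseteq K \cup K' \enspace , \qquad \text{and} \qquad 2 \leq |K \cap K'| \leq k \ \text{ if } |R|=1 \enspace .
\]
Its \emph{weight} is $w((K \cup K') \setminus R)$.
Let $W_R$ be the total weight of the $R$-overlaps in which $g$ is open, and let $W=W(t)$ be the maximum of $W_R$ over all $R$ with $|R| \in \{1,2\}$.
\begin{lemma}
\label{lem:overlap}
Whp $W(t)<\sigma$ for all $t \in [0,1]$.
\end{lemma}
\begin{proof}
We first show that, for every non-empty $R$,
\begin{equation}
\label{eq:overlap}
\sum_{R\text{-overlaps}} \rho^{|(K \cup K') \setminus R|} = O(n^{-\eta/2}) \enspace .
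\end{equation}
The sum is empty unless $|R| \leq 2k$, and by symmetry we may restrict it to $|K \cap R| \geq |K' \cap R|$.
Then $L:=K \cap R$ and $L':=K' \cap (K \cup R)$ are non-empty, and the exponent equals $|K \setminus L|+|K' \setminus L'|$.
Choose $L$, $K$, $g$, $L'$ and $K'$ in this order, noting that $L$, $g$ and $L'$ have $O(1)$ choices each.
By \eqref{eq:balanced}, the terms with $2 \leq |L| \leq k$ or $2 \leq |L'| \leq k$ contribute $O(n^{-\eta/2})$.

In any other term $|L|=1$, because $g \in K \setminus L$, and so $|R| \leq 2$.
If $|R|=1$, then $L'=K \cap K'$ has between $2$ and $k$ elements, a case already counted.
Hence $R=\{f,h\}$ with $f \in K$ and $h \in K' \setminus K$.
Now $L'$ contains $g$ and $h$, so $L'=K'$, that is, $K' \setminus \{h\} \subseteq K$.
As $H$ has minimum degree at least two, both ends of $h$ are vertices of $K$.
Thus $K$ has at least three prescribed vertices.
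These terms contribute $O(n^{v_H-3}\rho^k)=O(n^{\eta/4-1})$, which proves \eqref{eq:overlap}.

Let $u(L):=\rho^{|L \setminus B|}$, so that $w(L) \leq u(L)$ throughout $[0,1]$.
For an $R$-overlap write $Q:=(K \cup K') \setminus (R \cup \{g\})$.
Then
\[
\sup_{t \leq 1} W_R(t) \leq U_R := \sum_{R\text{-overlaps}} \rho \, u(Q) \enspace .
\]
Let $r := \lceil 30/\eta \rceil$ and expand $U_R^r$ as a sum over $r$-tuples of overlaps.
The variables $u(\{f\})$ are independent, and all their positive integer moments are at most $2\rho$.
So a tuple contributes to $\EE[U_R^r]$ at most
\[
\rho^r (2\rho)^{|Q_1 \cup \dots \cup Q_r|} = O(1)\prod_{i=1}^r \rho^{1+|Q_i \setminus S_i|} \enspace , \qquad \text{where } S_i := Q_i \cap (Q_1 \cup \dots \cup Q_{i-1}) \enspace .
\]
Given the first $i-1$ overlaps, there are $O(1)$ possibilities for $S_i$.
For each of them the $i$th triple is an $(R \cup S_i)$-overlap, and the $i$th factor is its term in \eqref{eq:overlap} for the set $R \cup S_i$.
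Summing over the overlaps from last to first gives $\EE[U_R^r]=O(n^{-r\eta/2})$.
By Markov's inequality $\PP[U_R \geq \sigma]=O(n^{-r\eta/6})=O(n^{-5})$, and there are at most $n^4$ sets $R$ to consider.
\end{proof}

\subsection{The closing rate}
Let $f$ be open and $1 \leq j \leq k$.
A copy $K \ni f$ has \emph{type $j$} if $K \setminus \{f\}$ consists of $j$ open pairs and $k-j$ edges.
Define
\[
Y_{f,j} := \lambda^j \cdot \big|\{K \ni f : K \text{ has type } j\}\big| \qquad \text{and} \qquad \epsilon := \max_{f \in O,\ 1 \leq j \leq k} |Y_{f,j}-y_j| \enspace ,
\]
with $Y_{f,k+1}:=0$, and $\epsilon:=0$ if $O$ is empty.
At time $0$ all copies have type $k$, so $\epsilon(0)=0$ by the choice of $\lambda(0)$.

Call an open pair $h$ \emph{safe} for $f$ if $h \notin C_f \cup \{f\}$, that is, if adding $h$ leaves $f$ open.
The next lemma is deterministic: it concerns a fixed $t \in [0,1]$ and a fixed $H$-free graph.
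\begin{lemma}
\label{lem:drift}
Suppose that $W \leq \sigma$ and $\epsilon \leq 1$. Then every $F \subseteq O$ satisfies
\begin{equation}
\label{eq:union}
0 \leq \sum_{f \in F} Y_{f,1} - \lambda|C_F| \leq |F|^2\sigma \enspace .
\end{equation}
Moreover, fix $f \in O$ and $1 \leq j \leq k$.
Let $\Delta_h$ be the change in $Y_{f,j}$ caused by adding $h$ if $h$ is safe for $f$, and let $\Delta_h:=0$ otherwise. Then
\begin{gather}
\label{eq:jumps}
\max_h |\Delta_h| \leq \sigma \enspace , \qquad \lambda\sum_h |\Delta_h| = O(\ell^2) \enspace ,\\
\label{eq:drift}
\Big| jy_1Y_{f,j} + \lambda\sum_h \Delta_h - y_j' \Big| \leq 4^k\ell\epsilon + O(\ell\sigma) \enspace .
\end{gather}
\end{lemma}
\begin{proof}
Call a copy $K$ \emph{tangled} if it contains two open pairs $g,g'$ with $K' \setminus E=\{g,g'\}$ for some copy $K' \neq K$.
Given $f \in K$, we may name these pairs so that $g \neq f$.
Then $(K,K',g)$ is an $\{f\}$-overlap of weight $w(K \setminus \{f\})$. Hence
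\begin{equation}
\label{eq:tangled}
\sum_{K \ni f \text{ tangled}} w(K \setminus \{f\}) \leq \sigma \enspace .
\end{equation}

\emph{Closing sets.}
Each copy $K \ni f$ of type $1$ determines a member of $C_f$, and every member arises in this way.
Two copies that determine the same member are both tangled.
So $Y_{f,1}-\sigma \leq \lambda|C_f| \leq Y_{f,1}$.
For distinct $f,h \in O$ and $g \in C_f \cap C_h$, there are copies with $K \setminus E=\{f,g\}$ and $K' \setminus E=\{h,g\}$, and $(K,K',g)$ is an $\{f,h\}$-overlap of weight $\lambda$.
So $\lambda|C_f \cap C_h| \leq \sigma$, and \eqref{eq:union} follows by inclusion--exclusion.

\emph{Jumps.}
Let $h$ be safe for $f$, and suppose that adding $h$ makes a copy $K \ni f$ acquire or lose type $j$.
If $h \in K$, then $K$ had type $j+1$ or $j$.
As $h \notin C_f$, it contains an open pair $g \notin \{f,h\}$, and we put $K':=K$.
If $h \notin K$, then $K$ had type $j$ and $h$ closes some open $g \in K \setminus \{f\}$.
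In this case we take a copy $K'$ with $K' \setminus E=\{g,h\}$.
In both cases $(K,K',g)$ is an $\{f,h\}$-overlap whose weight, before $h$ is added, is at least $\lambda^j$.
Therefore $|\Delta_h| \leq W_{\{f,h\}} \leq \sigma$.

\emph{Gains.}
A copy $K \ni f$ can acquire type $j$ only if it has type $j+1$ and $h$ is one of the $j+1$ open pairs of $K \setminus \{f\}$.
Such a $K$ has at least three open pairs, so if one of them would close another, then $K$ is tangled.
If $K$ is not tangled, all $j+1$ choices of $h$ are thus safe and give $K$ type $j$.
By \eqref{eq:tangled}, the gains add
\begin{equation}
\label{eq:gain}
(j+1)Y_{f,j+1}+O(\sigma)
\end{equation}
to $\lambda\sum_h \Delta_h$.

\emph{Losses.}
Let $K \ni f$ have type $j$, and let $F$ consist of the $j$ open pairs of $K \setminus \{f\}$.
The safe pairs whose addition makes $K$ lose its type form the set $(C_F \cup F) \setminus (C_f \cup \{f\})$, which has size $|C_{F \cup \{f\}}|-|C_f|+O(1)$.
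By \eqref{eq:union} and $\lambda \leq \sigma$, this size multiplied by $\lambda$ is $\sum_{g \in F}Y_{g,1}+O(\sigma)$.
So, for some $\theta \in [-1,1]$, the losses subtract
\begin{equation}
\label{eq:loss}
Y_{f,j}\big(jy_1+j\theta\epsilon+O(\sigma)\big)
\end{equation}
from $\lambda\sum_h \Delta_h$.

Since $\epsilon \leq 1$, every $Y_{f,i}$ is at most $2^k\ell$.
Hence \eqref{eq:gain} and \eqref{eq:loss} are both $O(\ell^2)$, which completes the proof of \eqref{eq:jumps}.
In \eqref{eq:drift}, the term $jy_1Y_{f,j}$ cancels the main term of \eqref{eq:loss}.
By \eqref{eq:functions}, the gain \eqref{eq:gain} differs from $y_j'$ by at most $k\epsilon+O(\sigma)$.
The left-hand side of \eqref{eq:drift} is therefore at most $(k+k2^k\ell)\epsilon+O(\ell\sigma)$, and $k+k2^k\ell \leq 4^k\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Let $\tau$ be the first time in $[0,1]$ at which $W \geq \sigma$ or $\epsilon \geq 1$, and let $\tau:=\infty$ if there is none.
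By right-continuity, $\tau$ is well defined.
If $\tau=\infty$, then \eqref{eq:union} gives $\lambda|C_F| \geq |F|(y_1-1-|F|\sigma)$ throughout $[0,1]$, as required.
So it suffices to show that whp $\tau=\infty$.

Fix $f$ and $j$.
If $0<t \leq \min\{\tau,1\}$ and $f \in O(t-)$, define $\Delta_h(t)$ as in Lemma~\ref{lem:drift}, using the graph just before time $t$.
The hypotheses of that lemma hold for this graph, since $\lambda$ and the $y_i$ are continuous.
Otherwise put $\Delta_h(t):=0$. Let
\[
M_{f,j}(t) := \sum_h \int_0^t \Delta_h \, (\mathrm{d}N_h-\lambda \dd s) \enspace .
\]
Apply Lemma~\ref{lem:mart} with $x=3\log n$ and $a_h=\pm\sigma^{-1/2}\Delta_h$, once for each sign.
By \eqref{eq:jumps} we have $|a_h| \leq 1$ and $e^{a_h}-1-a_h \leq a_h^2 \leq |\Delta_h|$.
So, with probability at least $1-2n^{-3}$,
\begin{equation}
\label{eq:noise}
\sup_{t \leq 1}|M_{f,j}(t)| \leq \sigma^{1/2}\Big(3\log n+\int_0^1 \lambda\sum_h|\Delta_h| \dd s\Big) = O(\ell^2\sigma^{1/2}) \enspace .
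\end{equation}
Whp this holds for all $f$ and $j$, and so does the conclusion of Lemma~\ref{lem:overlap}.
Assume both.

Let $t \leq \min\{\tau,1\}$ and $f \in O(t)$.
Every edge added up to time $t$ was safe for $f$.
Between additions $Y_{f,j}$ has derivative $jy_1Y_{f,j}$, because $\lambda'=y_1\lambda$.
As $\epsilon(0)=0$, it follows that
\[
Y_{f,j}(t)-y_j(t) = M_{f,j}(t)+\int_0^t \Big( jy_1Y_{f,j}+\lambda\sum_h\Delta_h-y_j' \Big) \dd s \enspace .
\]
Taking the maximum over $f$ and $j$, and using \eqref{eq:drift} and \eqref{eq:noise}, we obtain
\[
\epsilon(t) \leq O(\ell^2\sigma^{1/2})+4^k\ell\int_0^t \epsilon(s) \dd s \enspace .
\]
Now $\sigma^{1/2}=n^{-\eta/6}$ and $e^{4^k\ell}=n^{\eta/10}$, so Gronwall's inequality gives $\epsilon(t)=O(\ell^2n^{-\eta/15})<1$ for all $t \leq \min\{\tau,1\}$.
If $\tau$ were finite, we would have both $\epsilon(\tau)<1$ and $W(\tau)<\sigma$, contrary to its definition.
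\end{proof}

The argument above is still a form of the differential equation method, but it follows much less of the process than earlier analyses do.
The simplest of those known to us,~\cite{BB}, tracks the number of open pairs, the created and destroyed partial copies separately, and two further families of set degrees and codegrees, each with its own error bound.
Here the number of open pairs never enters, because the clock rate is prescribed.
Set degrees and codegrees are replaced by Lemma~\ref{lem:overlap}, which uses only that $E(1) \subseteq B$.
The counts $Y_{f,j}$ that remain share the single error term $\epsilon$.

\end{document}
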